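\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\UU{{\mathcal U}}
\def\mm{{\mathfrak m}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}

\title{A short proof of local monomialization of analytic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Local monomialization, analytic map, \'etoile, ultrafilter}

\begin{abstract}
A short proof is given of Cutkosky's local monomialization theorem for complex and real analytic morphisms. The main device is an induction on the torsion in the quotient of two lattices of monomials. Resolution of singularities is used only to reduce to a morphism of manifolds.
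\end{abstract}

\maketitle

\section{Introduction}

This paper contains a short proof of the local monomialization theorem for analytic maps, which is due to Cutkosky \cite{LM}.

By a local blow up $(U,E)$ of an analytic space $Z$ we mean the blow up of an open set $U\subset Z$ along a closed analytic subspace $E$ of $U$, regarded as a map to $Z$. The center $E$ may be empty, so open inclusions are local blow ups. An \'etoile $e$ over a complex space $Y$, in the sense of Hironaka \cite{Hcar}, is a family of finite products of local blow ups $Y'\rightarrow Y$ which singles out a point $e_{Y'}$ on each $Y'$, much as a valuation does in algebraic geometry. The two properties of \'etoiles that we need are stated in Section \ref{Pre}.

\begin{Definition}\label{DefMon}
A morphism $\phi$ of complex or real analytic manifolds is monomial at a point $p$ if, in suitable coordinates centered at $p$ and $\phi(p)$, every nonzero component of $\phi$ has the form $y_1^{c_{i1}}\cdots y_n^{c_{in}}$, and the exponent vectors of these components are linearly independent.
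\end{Definition}

We prove the following theorem. Conclusions 1) - 3) are those of \cite[Theorem 1.2]{LM}, and 4) is the supplement given in \cite[Theorem 8.12]{LM}.

\begin{Theorem}\label{TheoremA}
Let $\phi:Y\rightarrow X$ be a morphism of reduced complex analytic spaces, $A$ a closed analytic subspace of $Y$, and $e$ an \'etoile over $Y$ such that
\begin{equation}\tag{$*$}
(\phi\pi)^{-1}(\Sing X)\mbox{ is nowhere dense in $Y_1$ for some $\pi:Y_1\rightarrow Y$ in $e$.}
\end{equation}
Then there is a commutative diagram of analytic morphisms
\begin{equation}\label{diagram}
\begin{array}{rcl}
Y'&\stackrel{\phi'}{\rightarrow}&X'\\
\beta\downarrow &&\downarrow \alpha\\
Y&\stackrel{\phi}{\rightarrow}& X
\end{array}
\end{equation}
with $\beta\in e$, which has the following properties for $p'=e_{Y'}$.
\begin{enumerate}
\item[1)] $Y'$ and $X'$ are manifolds, and $\alpha$ and $\beta$ are finite products of local blow ups with nonsingular centers.
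\item[2)] $\phi'$ is monomial at $p'$, in coordinates defined on all of $Y'$ and $X'$.
\item[3)] $\alpha$ is an open embedding off a nowhere dense closed analytic subspace $F$ of $X'$, and $(\phi')^{-1}(F)$ is nowhere dense in $Y'$.
\item[4)] In the coordinates of 2), $\beta$ is an open embedding off the coordinate hyperplanes, and $\mathcal I_A\mathcal O_{Y'}$ is zero or is generated by a monomial.
\end{enumerate}
\end{Theorem}

Condition $(*)$ is automatic when $X$ is a manifold. It is not written in \cite{LM}, but it is forced by the conclusion, since 1) and 3) give $(\phi\beta)^{-1}(\Sing X)\subset(\phi')^{-1}(F)$. Thus Theorem \ref{TheoremA} covers every case in which the conclusion can hold. Without $(*)$ even 1) may be impossible. For example, let $X$ be the surface $x_1^2=x_2^2x_3$, let $\phi:\CC\rightarrow X$ be $t\mapsto(0,0,t)$, and let $e_Y=0$. On a manifold $X'$ as in 1), the meromorphic function $x_1/x_2$ has square $x_3$, so it is holomorphic. Since $\beta$ is an open embedding of curves, $t$ would have a square root near $0$. When $(*)$ fails one can still embed $X$ locally in a manifold and apply the theorem to the map into that manifold.

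The same proof gives the covering statements \cite[Theorems 1.3 and 1.4]{LM}, under the corresponding condition on $\Sing X$.

\begin{Theorem}\label{TheoremB}
Let $\phi:Y\rightarrow X$ be a morphism of reduced complex or real analytic spaces, with $Y$ a manifold in the real case, such that $\phi^{-1}(\Sing X)$ is nowhere dense. Let $A$ be a closed analytic subspace of $Y$ and $p\in Y$. Then there are finitely many diagrams (\ref{diagram}) satisfying 1) - 4), with left arrows $\beta_i:Y_i\rightarrow Y$, and compact sets $K_i\subset Y_i$, such that $\bigcup\beta_i(K_i)$ is a neighborhood of $p$.
\end{Theorem}

Local monomialization along a valuation was first proven by Cutkosky for algebraic varieties of characteristic zero (\cite{Ast}, \cite{LMTE}), and then for analytic maps in \cite{LM}. A second proof is due to Belotto da Silva and Bierstone \cite{BB}. It rests on a calculus of logarithmic derivations tangent to a morphism, and it also applies to quasianalytic classes, which we do not treat. Global results are known for morphisms of 3-folds (\cite{C3}, see also \cite{J}), and in all dimensions if more general modifications are allowed (\cite{AK}, \cite{ADK}, \cite{ATW}).

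Our argument keeps the overall plan of \cite{LM}. From that paper we take the use of independent variables and prepared coordinates, the normal form of Lemma \ref{Perron}, and the intermediate form of Proposition \ref{Linear}. The reduction of multiplicity by Perron transforms goes back to Zariski \cite{LU}, and it is combined with the Tschirnhaus transformation in \cite{LM}.

Three changes make the proof short.
\begin{enumerate}
\item[a)] Let $M$ and $N$ be the groups of Laurent monomials on the source and the target. In \cite{LM} a series is decomposed modulo the saturation of $N$ in $M$, which leads to fractional power series and products of their conjugates. We use $N$ itself, and argue by induction on the order of the torsion subgroup of $M/N$.
\item[b)] The intermediate form is obtained by monomializing a partial derivative and integrating. Together with a), this replaces the four reductions of multiplicity in \cite[Section 8]{LM} by one.
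\item[c)] Coordinates on the target are allowed to pull back to zero. No reduction to quasi regular morphisms is needed, and no comparison of formal and analytic ranks.
\end{enumerate}

The induction in a) resembles the classical one on the characteristic exponents of a plane branch, and the quotient of the two lattices appears in the ramification theory of \cite{CP}. Differentiation along the fibers, as in b), is central in \cite{BB}. We obtain our valuation from an ultrafilter, a standard construction of nonstandard analysis \cite{R}. This lets us treat the real and complex cases together.

\section{An outline of the proof}

We consider coordinates $(u,y)$ on a blow up of the source and $(x,y_1,\ldots,y_l,z)$ on a blow up of the target. Here the $u_i$ have rationally independent values, and the $x_i$ are monomials in $u$ with independent exponents. We choose such coordinates with as many $u_i$ as possible, then as many $x_i$, then as many common coordinates $y_i$, and then as many vanishing $z_i$. The claim is that all the $z_i$ vanish (Theorem \ref{Main}), which says that the map is monomial.

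Three types of transformations preserve this situation (Section \ref{SecTrans}). With them, any nonzero function on the source can be made a monomial in $u$ times a unit (Proposition \ref{Resolve}). Applying this to derivatives, we bring a nonzero $z_i$ to the form
$$
z_i=P(u,y_1,\ldots,y_l)+\lambda y_{l+1},
$$
where $\lambda$ is zero or a monomial in $u$. The terms of $P$ whose monomial in $u$ lies in $N$ add up to a function on a blow up of the target (Section \ref{SecSplit}), so they can be subtracted from $z_i$. If what is left of $P$ dominates $\lambda$, then blowing up the target adjoins its leading monomial to $N$, and the torsion of $M/N$ drops. Otherwise blowing up turns $z_i$ into a new common coordinate. The first case cannot occur forever, and the second contradicts our choice.

\section{Preliminaries on \'etoiles and ultrafilters}\label{Pre}

Analytic spaces are Hausdorff, the ground field $K$ is $\CC$ or $\RR$, and $\Sing Z$ is the set of points of $Z$ whose local ring is not regular. Besides elementary properties of convergent series and blow ups, we quote the following facts. The first is resolution of singularities (\cite{H0}, \cite{BM}).
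\begin{enumerate}
\item[(R)] Each point of a reduced analytic space $Z$ has an open neighborhood $U$ with a finite sequence of blow ups $Z_0\rightarrow U$, whose centers are nonsingular and lie over $\Sing Z$, such that $Z_0$ is a manifold.
\end{enumerate}
The others concern an \'etoile $e$ over a reduced complex space $Y$ (\cite[Section 2]{Hcar}, recalled in \cite{EV} and \cite[Section 3]{LM}).
\begin{enumerate}
\item[(E1)] The identity of $Y$ is in $e$, every member of $e$ has nonempty source, and for any two members there is a third which factors through both.
\item[(E2)] Suppose that $\pi:Y'\rightarrow Y$ is in $e$, and $\sigma$ is a local blow up $(U,E)$ of $Y'$ with $e_{Y'}\in U$ and $E$ nowhere dense. Then $\pi\sigma\in e$.
\end{enumerate}

For a product of local blow ups $\pi:Z'\rightarrow Z$, let $F_\pi\subset Z'$ be the union of the preimages of the centers. The map $\pi$ is an open embedding off $F_\pi$, and $\pi^{-1}(\pi(q))=\{q\}$ for $q\notin F_\pi$. Locally $F_\pi$ is the zero set of a nonzerodivisor, so it is nowhere dense if $Z'$ is a complex space or a real manifold.

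From now on $Y$ is a reduced complex space or a real manifold. In the real case only nonsingular centers are blown up over $Y$. Then
\begin{equation}\label{thin}
\begin{array}{l}
\mbox{a product of local blow ups $\pi:Y'\rightarrow Y$ takes}\\
\mbox{nowhere dense sets to nowhere dense sets.}
\end{array}
\end{equation}
It suffices to check this for one local blow up $(U,E)$. This is an open embedding on the dense set $Y'\setminus F_\pi$, and so it maps $F_\pi$ into the boundary of $E$ in $U$, which is nowhere dense.

Call an ultrafilter $\UU$ on the set $Y$ {\it generic} if none of its members is nowhere dense. A family of sets whose finite intersections have nonempty interior lies in a generic ultrafilter, because it retains the finite intersection property when all dense open sets are added to it.

Fix a generic ultrafilter $\UU$ which converges to a point of $Y$. ``Almost everywhere'' (a.e.) means on a member of $\UU$, and maps which agree a.e.\ are identified. A {\it $\UU$-point} of an analytic space $Z$ is a map $\zeta$ from a member of $\UU$ to $Z$ which has a limit $\lim\zeta$ along $\UU$. The identity map is a $\UU$-point $\eta$ of $Y$.

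A product of local blow ups $\pi:Z'\rightarrow Z$ is {\it along} $\zeta$ if $\zeta=\pi\zeta'$ for a $\UU$-point $\zeta'$ which is a.e.\ outside $F_\pi$. Then $\zeta'$ is the only lift of $\zeta$. A local blow up $(U,E)$ is along $\zeta$ whenever $\lim\zeta\in U$ and $\zeta$ is a.e.\ outside $E$. Indeed $\zeta$ lifts a.e., and the lift has a limit since the blow up is proper over $U$. If $Y'\rightarrow Y$ is along $\eta$, then by (\ref{thin}) the lift $\eta'$ is a.e.\ outside any given nowhere dense subset of $Y'$.

\begin{Lemma}\label{Etoile}
Suppose that $K=\CC$ and $e$ is an \'etoile over $Y$. Then there is a convergent generic ultrafilter $\UU$ which contains the image of every member of $e$. If $\beta:Y'\rightarrow Y$ is a product of local blow ups with nowhere dense centers which is along $\eta$, then $\beta\in e$ and $\lim\eta'=e_{Y'}$.
\end{Lemma}

\begin{proof}
The image of a member $\pi:Y_1\rightarrow Y$ of $e$ contains the nonempty open set $\pi(Y_1\setminus F_\pi)$. By (E1) these images lie in a generic ultrafilter $\UU$. By (E2) they include all open neighborhoods of $e_Y$, so $\UU$ converges to $e_Y$.

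Suppose that $\beta\in e$ is along $\eta$, and that $W$ is an open neighborhood of $e_{Y'}$. Then $\beta(W)\in\UU$ by (E2). The fiber of $\beta$ over $\eta$ is a.e.\ the single point $\eta'$, so $\eta'\in W$ a.e. Thus $\lim\eta'=e_{Y'}$. By (E2), a further local blow up along $\eta'$ with nowhere dense center gives a member of $e$. The lemma follows by induction on the number of blow ups.
\end{proof}

The $K$-valued functions defined a.e.\ form a field $\Omega$. For $0\ne f\in\Omega$, either $|f|\le1$ a.e.\ or $|1/f|\le 1$ a.e., so the bounded elements form a valuation ring. Let $\nu$ be its valuation, with $\nu(0)=\infty$. Each bounded element has a limit in $K$, and the maximal ideal $\mm$ consists of the elements with limit $0$. Convergent power series can be evaluated at a tuple $a\in\mm^n$, and we write $K\{a\}\subset\Omega$ for the ring of their values. If $\lim\epsilon=1$ and $q\in\QQ$, then $\epsilon^q$ is defined by the binomial series.

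\begin{Definition}\label{DefTransform}
A transform of $a\in\mm^n$ is a tuple obtained from $a$ by finitely many operations of the following kinds.
\begin{enumerate}
\item[i)] Apply an analytic automorphism of the germ $(K^n,0)$.
\item[ii)] Replace $a_i$ with $a_i/a_j-\lim(a_i/a_j)$, where $i\ne j$, $a_j\ne0$ and $\nu(a_i)\ge\nu(a_j)$.
\end{enumerate}
\end{Definition}

If $a'$ is a transform of $a$, then $K\{a\}\subset K\{a'\}$. Suppose that $a$ is the tuple of coordinates of a $\UU$-point $\zeta$ of a manifold, in a chart centered at $\lim\zeta$. Operation i) changes the chart. Operation ii) is the local blow up along $\zeta$ of the subspace where the $i$-th and $j$-th coordinates vanish, and $a_j$ is the equation of its exceptional divisor.

Now suppose that $Y_0\rightarrow Y$ is along $\eta$, with lift $\eta_0$, and that $\phi_0:Y_0\rightarrow X_0$ is a morphism of manifolds. Let $a\in\mm^n$ and $b\in\mm^m$ be the coordinates of $\eta_0$ and $\phi_0\eta_0$, in charts centered at their limits. The entries of $b$ lie in $K\{a\}$. We keep this notation through Section \ref{Mon}.

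\begin{Lemma}\label{Dictionary}
Let $a'$ and $b'$ be transforms of $a$ and $b$, and let $\beta':Y'\rightarrow Y_0$ and $\alpha':X'\rightarrow X_0$ be the corresponding products of local blow ups. Then no nonzero convergent series vanishes at $a'$. If $b'=\phi'(a')$ for a tuple $\phi'$ of convergent series, then $\alpha'\phi'=\phi_0\beta'$ near $\lim\eta'$.
\end{Lemma}

\begin{proof}
The zero set of a nonzero series is nowhere dense, so $\eta'$ is a.e.\ outside it. The germs $\alpha'\phi'$ and $\phi_0\beta'$ both take the value $b$ at $a'$, so they are equal.
\end{proof}

We may therefore identify $K\{a'\}$ with the ring of convergent series in $n$ variables. The limit of an element is its constant term.

\section{Monoidal transforms along a valuation}\label{SecMT}

Nonzero elements $u_1,\ldots,u_s$ of $\mm$ are {\it independent} if their values are rationally independent. We then put
$$
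\langle u\rangle=\{cu^\gamma\mid c\in K^*,\ \gamma\in\ZZ^s\}\subset\Omega^*.
$$
The kernel of $\nu$ on this group is $K^*$. Until the end of Section \ref{Mon}, a {\it monomial} in $u$ is an element $cu^\gamma$ with $c\in K^*$ and $\gamma\in\NN^s$.

We use a well known form of the Euclidean algorithm (compare \cite{Go}). Let $w_1,\ldots,w_k$ be nonzero elements of $\mm$, and consider $w^\gamma$ with $\gamma\in\ZZ^k$. If $\gamma$ has entries of both signs, choose a largest entry $\gamma_i$ and a smallest entry $\gamma_j$. If $\nu(w_i)=\nu(w_j)$, stop. Otherwise divide the one of $w_i,w_j$ with larger value by the other, rewrite $w^\gamma$ in the new tuple, and repeat.

Each step is an operation ii). It replaces one of $\gamma_i,\gamma_j$ with $\gamma_i+\gamma_j$, which lies strictly between them. So the pair
$$
(\max\gamma-\min\gamma,\ \mbox{number of entries equal to $\max\gamma$ or $\min\gamma$})
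$$
drops lexicographically. Hence the algorithm ends, either with two entries of $w$ of equal value, or with no two entries of $\gamma$ of opposite sign. At each stage the earlier $w_i$ are products of powers of the current ones, with an exponent matrix over $\NN$ of determinant $\pm1$.

\begin{Lemma}\label{Toric}
Suppose that $u_1,\ldots,u_s$ are independent entries of a tuple, and $\Sigma\subset\langle u\rangle$ is a finite set of elements of value $\ge0$. Then there is a transform which replaces $u$ with independent elements $u'$ and keeps the other entries, such that $\langle u'\rangle=\langle u\rangle$, and the $u_i$ and the elements of $\Sigma$ are monomials in $u'$.
\end{Lemma}

\begin{proof}
Run the algorithm for each element of $\Sigma$ in turn. By independence, equal values never occur, so the final exponents are not of opposite signs. They are nonnegative since the value is nonnegative. Monomials remain monomials in later steps.
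\end{proof}

The next lemma corresponds to Lemmas 4.1 and 5.7 of \cite{LM}.

\begin{Lemma}\label{Perron}
Suppose that $u_1,\ldots,u_s$ are independent entries of a tuple, and $y\ne0$ is a further entry whose value is rationally dependent on theirs. Then there is a transform which replaces $(u,y)$ with $(u',y')$ and keeps the other entries, such that $u'_1,\ldots,u'_s$ are independent, the $u_i$ are monomials in $u'$, and
$$
y=\mu(1+y'),\qquad \langle u'\rangle=\langle u\rangle\mu^{\ZZ}
$$
for a monomial $\mu$ in $u'$.
\end{Lemma}

\begin{proof}
Run the algorithm for $w=(u,y)$ and some $\gamma\ne0$ with $\nu(w^\gamma)=0$. All $w_i$ have positive value, so $\gamma$ always has entries of both signs. We thus arrive at two entries of equal value, say $w_s$ and $w_{s+1}$. Write $w_{s+1}/w_s=c\epsilon$ with $c\in K^*$ and $\lim\epsilon=1$, and now let $w=(w_1,\ldots,w_s)$. Then $(w,\epsilon-1)$ is a transform of $(u,y)$, and
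$$
u_i=c_iw^{B_i}\epsilon^{p_i}\quad(1\le i\le s),\qquad y=c_0w^{B_0}\epsilon^{p_0},
$$
where the rows $(B_i,p_i)$ form a matrix over $\NN$ of determinant $\pm1$. The values of $w$ generate the same group as those of $(u,y)$. So $w_1,\ldots,w_s$ are independent, and $B_1,\ldots,B_s$ is a basis of $\QQ^s$.

Choose $q\in\QQ^s$ with $B_i\cdot q=p_i$ for $1\le i\le s$. Then $\rho=p_0-B_0\cdot q$ is nonzero, as the matrix is invertible. Hence
$$
u_i'=w_i\epsilon^{q_i},\qquad y'=\epsilon^\rho-1
$$
defines an operation i). We have $u_i=c_i(u')^{B_i}$ and $y=\mu(1+y')$ with $\mu=c_0(u')^{B_0}$. The groups $\langle u\rangle\mu^\ZZ\subset\langle u'\rangle$ contain $K^*$ and have the same image under $\nu$, so they are equal.
\end{proof}

\begin{Remark}\label{Exceptional}
In both lemmas, each element by which we divide in an operation ii) is at the end a monomial in $u'$ times a unit series.
\end{Remark}

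\section{Transformations}\label{SecTrans}

\begin{Definition}
A prepared pair consists of transforms
$$
(u_1,\ldots,u_s,y_1,\ldots,y_t)\mbox{ of }a,\qquad
(x_1,\ldots,x_r,y_1,\ldots,y_l,z_1,\ldots,z_k)\mbox{ of }b,
$$
with common entries $y_1,\ldots,y_l$, such that $u_1,\ldots,u_s$ are independent, $x_1,\ldots,x_r$ are independent monomials in $u$, and all $z_i\in K\{u,y\}$. Let $k_0$ be the number of $z_i$ which are zero. The pair is maximal if $(s,r,l,k_0)$ is lexicographically greatest among all prepared pairs.
\end{Definition}

Maximal pairs exist, since $(a,b)$ is prepared with $s=r=l=0$ and the four numbers are bounded. To a prepared pair we attach the rings
$$
R_j=K\{u,y_1,\ldots,y_j\}\quad(0\le j\le t),\qquad S_j=K\{x,y_1,\ldots,y_j\}\quad(0\le j\le l)
$$
and the groups $M=\langle u\rangle\supset N=\langle x\rangle$. The quotient $M/N$ is a finitely generated abelian group of rank $s-r$. The order of its torsion subgroup is the {\it index} of the pair. Primes denote the objects attached to a second pair.

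\begin{Lemma}\label{Target}
Suppose that a prepared pair has the same $s$ and $r$ as a maximal pair, and that one of the $z_i$ is $z=\mu(1+z')$, where $\mu$ is a monomial in $u$ and $z'\in R_t$ is a nonunit. Then $\mu$ has finite order modulo $N$. Further, there is a prepared pair in which $(u,x,z)$ is replaced with $(u',x',z')$ and the other entries are unchanged, such that
$$
M'=M,\qquad N'=N\mu^\ZZ,
$$
the $u_i$ are monomials in $u'$, and $\mu$ and the $x_i$ are monomials in $x'$.
\end{Lemma}

\begin{proof}
Suppose that $\mu$ has infinite order modulo $N$. Then some $q\in\QQ^s$ has scalar product $0$ with the exponent of each $x_i$, and $1$ with the exponent of $\mu$. Replacing each $u_i$ with $u_i(1+z')^{q_i}$ is an operation i) which does not change values. Afterwards $x_1,\ldots,x_r,z$ are independent monomials, contrary to the maximality of $r$.

So $\mu^d\in N$ for some $d\ge1$, and Lemma \ref{Perron} applies to the entries $(x,z)$ of the second tuple. It gives $(x',z'')$ with $z=\mu_1(1+z'')$ and $\langle x'\rangle=N\mu_1^\ZZ$. The quotient $\theta=\mu_1/\mu$ has limit $1$. Since $\theta^d\in\langle x'\rangle$ has value zero, it is constant, so $\theta^d=1$. As $1+\theta+\cdots+\theta^{d-1}$ has limit $d\ne0$, we get $\theta=1$. Thus $\mu_1=\mu$, $z''=z'$ and $\langle x'\rangle\subset M$. Finally, apply Lemma \ref{Toric} to $u$ with $\Sigma=\{x'_1,\ldots,x'_r\}$.
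\end{proof}

In a maximal pair each $\nu(y_j)$ is rationally dependent on the $\nu(u_i)$. Otherwise we could increase $s$ by adjoining $y_j$ to $u$ and counting all entries of the second tuple among the $z_i$. We can therefore perform the following {\it transformations} on a maximal pair. Type 1) has {\it level} $0$, and types 2) and 3) have level $j$, where $1\le j\le t$.
\begin{enumerate}
\item[1)] Given finite sets $\Sigma_N\subset N$ and $\Sigma_M\subset M$ of elements of value $\ge0$, apply Lemma \ref{Toric} to $x$ and $\Sigma_N$, and then to $u$ and $\Sigma_M\cup\{x_1',\ldots,x_r'\}$.
\item[2)] Replace $y_j$ with $y_j-\Phi$ for a nonunit $\Phi\in R_{j-1}$. If $j\le l$, we require $\Phi\in S_{j-1}$ and make the change in both tuples.
\item[3)] Apply Lemma \ref{Perron} to $(u,y_j)$, so that $y_j=\mu(1+y_j')$. If $j\le l$, count the old $y_j$ for a moment among the $z_i$, and use Lemma \ref{Target} to replace it with $y_j'$ in the second tuple also.
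\end{enumerate}

The result is again a maximal pair. The $z_i$ are unchanged, and so is every $y_i$ for which $i$ is not the level. The $u_i$ are monomials in $u'$, and $R_i\subset R_i'$ and $S_i\subset S_i'$ for all $i$. Types 1) and 2) do not change $M$ or $N$. For type 3) with $j\le l$,
\begin{equation}\label{groups}
M'=M\mu^\ZZ,\qquad N'=N\mu^\ZZ.
\end{equation}

We will often use the following consequence of type 1). Given finitely many monomials in $u$, we can arrange that one of least value divides all the others.

\section{A splitting of series}\label{SecSplit}

In this section we work with a maximal pair. A series $f\in R_l$ is {\it outer} if no nonzero term $cu^\gamma y^\delta$ of its expansion has $u^\gamma\in N$. Since $1\in N$, an outer series vanishes for $u=0$. If an outer series is a monomial $\mu$ in $u$ times a unit, then $\mu\notin N$.

The first lemma is a simple relative of \cite[Proposition 7.3]{LM}.

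\begin{Lemma}\label{Split}
Suppose that $f\in R_j$ with $j\le l$. After a transformation of type 1), $f=f_{\rm in}+f_{\rm out}$, where $f_{\rm in}\in S_j$ and $f_{\rm out}\in R_j$ is outer.
\end{Lemma}

\begin{proof}
Let $f_{\rm in}$ be the sum of the terms of $f$ with $u^\gamma\in N$, and $f_{\rm out}$ the sum of the others. Both converge. Since $N$ is a group, the monoid $H=\{\gamma\in\NN^s\mid u^\gamma\in N\}$ is generated by its minimal nonzero elements for the componentwise order. By Dickson's lemma there are finitely many of these, say $\gamma_1,\ldots,\gamma_p$. Choosing an expression $\gamma=\sum n_i\gamma_i$ for each $\gamma\in H$, we get
$$
f_{\rm in}=G(u^{\gamma_1},\ldots,u^{\gamma_p},y_1,\ldots,y_j),
$$
where $G$ has the same coefficients as $f_{\rm in}$. The series $G$ converges, because $|\gamma|\le(\max|\gamma_i|)\sum n_i$. A transformation of type 1) makes the $u^{\gamma_i}$ monomials in $x'$, and then $f_{\rm in}\in S_j'$. It does not change $N$, so $f_{\rm out}$ remains outer.
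\end{proof}

\begin{Lemma}\label{Index}
A transformation of level $\le l$ does not increase the index. If it preserves the index, then every outer series remains outer.
\end{Lemma}

\begin{proof}
By (\ref{groups}), $M/N\rightarrow M'/N'$ is surjective. The two groups have the same rank, so the kernel is finite, and the index is divided by its order. If the index is preserved, then $M\cap N'=N$. In that case, in a term $cu^\gamma y^\delta$ of an outer series, $cu^\gamma$ is a monomial in $u'$ outside $N'$. The factor $y^\delta$ lies in $S_l'$, so all monomials in $u'$ which occur in it are in $N'$. Thus each term remains outer, and so does their sum.
\end{proof}

\section{Monomialization}\label{Mon}

We continue with a maximal pair. An element of $R_t$ is {\it resolved} if it is a monomial in $u$ times a unit. Resolved elements remain so under all transformations.

\begin{Proposition}\label{Resolve}
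Suppose that $0\le j\le t$. Any nonzero $g\in R_j$ becomes resolved after finitely many transformations of level $\le j$. Any nonzero ideal of $R_j$ becomes generated by a monomial in $u$ after finitely many such transformations.
\end{Proposition}

\begin{proof}
The second statement follows from the first by resolving finitely many generators and applying type 1). We prove the first by induction on $j$.

Let $j=0$. The ideal generated by the terms of $g$ is generated by finitely many of them. After a transformation of type 1), one of these, $\lambda$, divides every term. Distinct terms have distinct values, so $g/\lambda$ is a unit.

Let $j>0$, and expand $g$ in powers of $y_j$ with coefficients in $R_{j-1}$. By induction, transformations of level $<j$ make the ideal of the coefficients generated by a monomial in $u$. They do not change $y_j$. Dividing $g$ by this monomial, we may assume that
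$$
h=\ord g(0,\ldots,0,y_j)<\infty.
$$
If $h=0$, then $g$ is a unit. Otherwise we carry out the following three steps.

\smallskip
{\it Step 1.} If $j>l$, put $f=g$. If $j\le l$, apply Lemma \ref{Split} and put $f=g_{\rm in}\in S_j$. In both cases $f$ and $g$ agree for $u=0$, so $f$ has order $h$ on the $y_j$-axis. By the implicit function theorem, the equation $\partial^{h-1}f/\partial y_j^{h-1}=0$ has a solution $y_j=\Phi$, where $\Phi\in R_{j-1}$ is a nonunit, and $\Phi\in S_{j-1}$ if $j\le l$. Perform the transformation of type 2) given by $\Phi$. Now $f$ has no term of degree $h-1$ in $y_j$, and
$$
g=\tau_0+\tau_1y_j+\cdots+\tau_{h-1}y_j^{h-1}+\tau_hy_j^h,
$$
where $\tau_i\in R_{j-1}$ for $i<h$ and $\tau_h\in R_j$ is a unit. When $j\le l$, the series $g_{\rm out}$ is still outer by Lemma \ref{Index}. Hence
\begin{equation}\label{Tschirnhaus}
\tau_{h-1}=0\mbox{ if }j>l,\qquad \tau_{h-1}\mbox{ is outer if }j\le l.
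\end{equation}

\smallskip
{\it Step 2.} By induction, resolve the nonzero $\tau_i$ with $i<h$ by transformations of level $<j$. Then perform a transformation of type 3) and level $j$, so that $y_j=\mu(1+y_j')$. For each nonzero $\tau_i$,
$$
\tau_iy_j^i=\lambda_i\epsilon_i(1+y_j')^i,
$$
where $\lambda_i$ is a monomial in $u'$, and $\epsilon_i$ is a unit series in the variables preceding the last transformation. These variables all vanish on the $y_j'$-axis, so $\epsilon_i$ is constant there.

\smallskip
{\it Step 3.} Let $\lambda$ be one of the $\lambda_i$ of least value, and let $I$ be the set of $i$ with $\tau_i\ne0$ and $\nu(\lambda_i)=\nu(\lambda)$. After a transformation of type 1), $\lambda$ divides all the $\lambda_i$. The restriction of $g/\lambda$ to the $y_j'$-axis is then $Q(1+y_j')$, where
$$
Q(T)=\sum_{i\in I}c_iT^i,\qquad c_i\in K^*.
$$
So its order $h'$ is at most $h$.

Suppose that $h'=h$. Then $Q=c_h(T-1)^h$, so $h-1$ and $h$ are both in $I$. Thus $\tau_{h-1}\ne0$ and $\nu(\tau_{h-1})=\nu(\mu)$. Since $\tau_{h-1}$ is resolved, it is $\mu$ times a unit. By (\ref{Tschirnhaus}) we have $j\le l$, so $\mu\in N'$ by (\ref{groups}), and $\tau_{h-1}$ is no longer outer. By (\ref{Tschirnhaus}) and Lemma \ref{Index}, the index has dropped.

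\smallskip
Replace $g$ with $g/\lambda$ and repeat the three steps as long as the order is positive. If $j>l$, the order drops each time. If $j\le l$, neither the order nor the index increases, and one of them drops. So we reach a unit.
\end{proof}

In the next statement, the term $\lambda y_{l+1}$ is omitted if $l=t$.

\begin{Proposition}\label{Linear}
Suppose that $g\in R_t$. Then there is a maximal pair, with the same $z_i$, in which
\begin{equation}\label{linear}
g=P+\lambda y_{l+1},\qquad P\in R_l,\quad\mbox{$\lambda$ zero or a monomial in $u$.}
\end{equation}
\end{Proposition}

\begin{proof}
By descending induction on $j$, for $t\ge j\ge l$, we arrange that
$$
g=P_j+\sum_{i>j}\lambda_iy_i,
$$
where $P_j\in R_j$ and each $\lambda_i$ is zero or a monomial in $u$. This is trivial for $j=t$. Suppose it holds for some $j>l$. If $\partial P_j/\partial y_j=0$, take $P_{j-1}=P_j$ and $\lambda_j=0$.

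Otherwise resolve $\partial P_j/\partial y_j$ by transformations of level $\le j$. These preserve the displayed form. By the chain rule, a transformation of type 3) and level $j$ gives $\partial P_j/\partial y_j'=\mu\,\partial P_j/\partial y_j$, and the others do not change this derivative. So in the new variables $\partial P_j/\partial y_j$ is a monomial $\lambda_j$ times a unit. Integrating,
$$
P_j=P_{j-1}+\lambda_jy_j\epsilon,
$$
where $P_{j-1}\in R_{j-1}$ and $\epsilon\in R_j$ is a unit. As $j>l$, we may replace $y_j$ with $y_j\epsilon$ in the first tuple. This completes the induction.

If all the $\lambda_i$ vanish, we are done. Otherwise, after a transformation of type 1) and a permutation of $y_{l+1},\ldots,y_t$, the monomial $\lambda=\lambda_{l+1}$ divides all the $\lambda_i$. Replace $y_{l+1}$ with $\sum_{i>l}(\lambda_i/\lambda)y_i$.
\end{proof}

\begin{Theorem}\label{Main}
In a maximal pair, $z_1=\cdots=z_k=0$.
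\end{Theorem}

\begin{proof}
Suppose not. By Proposition \ref{Linear}, there is a maximal pair in which some $z=z_i$ is nonzero and has the form (\ref{linear}),
$$
z=P+\lambda y_{l+1}.
$$
Choose such a pair of least index. Transformations of level $\le l$ preserve this form. By Lemma \ref{Index} they therefore preserve the index, and they keep outer series outer.

Apply Lemma \ref{Split} to $P$. As $P_{\rm in}\in S_l$ is a nonunit, we may replace $z$ with $z-P_{\rm in}$ in the second tuple. The new entry is nonzero by the maximality of $k_0$. So we may assume that $P$ is outer. If $P\ne0$, apply Proposition \ref{Resolve} with $j=l$ to get $P=\mu\epsilon$, where $\mu$ is a monomial in $u$ and $\epsilon\in R_l$ has constant term $1$. Since $P$ is still outer, $\mu\notin N$. If $P$ and $\lambda$ are both nonzero, we may also assume that one of $\mu,\lambda$ divides the other. There are two cases.

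\smallskip
{\it Case 1: $\nu(P)\le\nu(\lambda)$.} Then $P\ne 0$, and $z=\mu(1+z')$ with
$$
z'=(\epsilon-1)+(\lambda/\mu)y_{l+1}.
$$
Lemma \ref{Target} gives a prepared pair with $z'$ in place of $z$. This pair is maximal and $z'\ne0$, by the maximality of $k_0$, and $z'$ has the form (\ref{linear}). The group $M'/N'$ is the quotient of $M/N$ by the class of $\mu$, which is nontrivial and of finite order. So the index has dropped, a contradiction.

\smallskip
{\it Case 2: $\nu(P)>\nu(\lambda)$.} Then $\lambda\ne0$, and $P/\lambda\in R_l$ is a nonunit. After a transformation of type 2) and level $l+1$, we have $z=\lambda y_{l+1}$. After one of type 3) and level $l+1$, we have $z=\lambda'(1+y'_{l+1})$ for a monomial $\lambda'$ in $u'$. By Lemma \ref{Target}, we can replace $z$ with $y'_{l+1}$ in the second tuple. This increases $l$ and keeps $s$ and $r$, contrary to maximality.
\end{proof}

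\section{Monomialization of complex and real analytic maps}

\begin{Theorem}\label{TheoremC}
Let $\phi:Y\rightarrow X$ be a morphism of reduced complex or real analytic spaces, with $Y$ a manifold in the real case, and let $A$ be a closed analytic subspace of $Y$. Suppose that $\UU$ is a convergent generic ultrafilter on $Y$ with $\phi^{-1}(\Sing X)\notin\UU$. Then there is a diagram (\ref{diagram}) such that $\beta$ is along $\eta$ and has nowhere dense centers, and 1) - 4) of Theorem \ref{TheoremA} hold for $p'=\lim\eta'$.
\end{Theorem}

\begin{proof}
Let $Y_0\rightarrow Y$ and $X_0\rightarrow X$ be given by (R) near $\lim\eta$ and $\lim\phi\eta$. Since $\Sing Y$ is nowhere dense, the first map has nowhere dense centers and is along $\eta$. The second is along $\phi\eta$, by the hypothesis on $\UU$.

We lift $\phi$ through the blow ups of $X_0\rightarrow X$ one at a time, shrinking $Y_0$ around $\lim\eta_0$ when necessary. The ideal of the next center pulls back to an ideal in the local ring of $Y_0$ at $\lim\eta_0$. This ideal is nonzero, since the lift of $\phi\eta$ is a.e.\ outside the center. By Proposition \ref{Resolve}, applied to the map from $Y_0$ to a point, it becomes principal after further local blow ups along $\eta_0$. The morphism then lifts, by the universal property of blowing up. Changing notation, we get a morphism of manifolds $\phi_0:Y_0\rightarrow X_0$ over $\phi$.

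Choose a maximal pair for $\phi_0$, and let $\beta:Y'\rightarrow Y$ and $\alpha:X'\rightarrow X$ be the resulting products of local blow ups. Use Proposition \ref{Resolve} to resolve a local equation of $F_\beta$, and to make the pullback of $\mathcal I_A$, if it is nonzero, generated by a monomial. We absorb these blow ups into $\alpha$ and $\beta$. By Remark \ref{Exceptional}, the equations of the new exceptional divisors on $Y'$ are also resolved. So $F_\beta\subset\{u_1\cdots u_s=0\}$ near $p'$.

The pair is still maximal, so all $z_i$ vanish by Theorem \ref{Main}. After multiplying the $x_i$ by constants, the germ $\phi'$ of Lemma \ref{Dictionary} is
$$
(u,y)\mapsto(u^{\gamma_1},\ldots,u^{\gamma_r},y_1,\ldots,y_l,0,\ldots,0),
$$
with $\gamma_1,\ldots,\gamma_r$ linearly independent. Replacing $X'$ and $Y'$ with small connected coordinate neighborhoods, we obtain 1), 2) and 4). Let $F=F_\alpha$. Since $\alpha$ is along $\phi\eta$, the lift $\phi'\eta'$ is a.e.\ outside $F$. So $(\phi')^{-1}(F)$ is a proper analytic subset of the connected manifold $Y'$, which gives 3).
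\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremA}]
Let $\UU$ be the ultrafilter of Lemma \ref{Etoile}, and let $\pi:Y_1\rightarrow Y$ be as in $(*)$. The set $\pi(Y_1)$ is in $\UU$, and its intersection with $\phi^{-1}(\Sing X)$ is nowhere dense by (\ref{thin}). So $\phi^{-1}(\Sing X)\notin\UU$, and Theorem \ref{TheoremC} applies. By Lemma \ref{Etoile}, $\beta\in e$ and $p'=e_{Y'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremB}]
Call a subset of $Y$ good if it has the form $\beta(C)$, for a diagram (\ref{diagram}) satisfying 1) - 4) and a compact set $C\subset Y'$. Suppose that no finite union of good sets is a neighborhood of $p$. Then the open neighborhoods of $p$ and the complements of the good sets have nonempty open finite intersections. So they lie in a generic ultrafilter $\UU$, which converges to $p$ and contains no good set. Being generic, it does not contain $\phi^{-1}(\Sing X)$. Apply Theorem \ref{TheoremC}, and let $C$ be a compact neighborhood of $\lim\eta'$ in $Y'$. Then $\eta'\in C$ a.e., so the good set $\beta(C)$ is in $\UU$, a contradiction.
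\end{proof}

\begin{thebibliography}{99}

\bibitem{ADK} D. Abramovich, J. Denef and K. Karu, Weak toroidalization over non-closed fields, Manuscripta Math. 142 (2013), 257--271.

\bibitem{AK} D. Abramovich and K. Karu, Weak semistable reduction in characteristic 0, Invent. Math. 139 (2000), 241--273.

\bibitem{ATW} D. Abramovich, M. Temkin and J. W{\l}odarczyk, Relative desingularization and principalization of ideals, arXiv:2003.03659.

\bibitem{BB} A. Belotto da Silva and E. Bierstone, Monomialization of a quasianalytic morphism, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023), arXiv:1907.09502.

\bibitem{BM} E. Bierstone and P. Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, Invent. Math. 128 (1997), 207--302.

\bibitem{Ast} S.D. Cutkosky, Local monomialization and factorization of morphisms, Ast\'erisque 260 (1999).

\bibitem{LMTE} S.D. Cutkosky, Local monomialization of transcendental extensions, Ann. Inst. Fourier 55 (2005), 1517--1586.

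\bibitem{C3} S.D. Cutkosky, Toroidalization of dominant morphisms of 3-folds, Mem. Amer. Math. Soc. 190 (2007).

\bibitem{EV} S.D. Cutkosky, \'Etoiles and valuations, arXiv:1206.4255.

\bibitem{LM} S.D. Cutkosky, Local monomialization of analytic maps, Adv. Math. 307 (2017), arXiv:1504.01299. Statement numbers refer to the arXiv text.

\bibitem{CP} S.D. Cutkosky and O. Piltant, Ramification of valuations, Adv. Math. 183 (2004), 1--79.

\bibitem{Go} R. Goward, A simple algorithm for principalization of monomial ideals, Trans. Amer. Math. Soc. 357 (2005), 4805--4812.

\bibitem{H0} H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero I, II, Ann. of Math. 79 (1964), 109--326.

\bibitem{Hcar} H. Hironaka, La vo\^ute \'etoil\'ee, in Singularit\'es \`a Carg\`ese, Ast\'erisque 7--8 (1973), 415--440.

\bibitem{J} Y. Jiang, A new proof of monomialisation from 3-folds to surfaces, arXiv:2502.17996.

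\bibitem{R} A. Robinson, Non-standard analysis, North-Holland, Amsterdam, 1966.

\bibitem{LU} O. Zariski, Local uniformization on algebraic varieties, Ann. of Math. 41 (1940), 852--896.

\end{thebibliography}

\end{document}
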